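# Optimal Empirically Estimable Bounds on the Bayes Error for Any Number of Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting label disagreements along a minimal spanning tree determines the Bayes error asymptotically to within a factor of two. We show that scoring the labels of the same tree $k$ at a time reduces this factor to $1+C/k$, where $C$ does not depend on the distribution, the feature space or the number of classes. The order $1/k$ is optimal, whereas the nearest neighbor rule gives $1/\sqrt k$. We find the optimal order under every constraint on the size of the scores. We also show that if the upper bound must hold at every sample size, the optimal order is $1/\sqrt{k\log k}$. For two classes, the smallest gaps between the bounds are asymptotic to $\beta/k$ and $\beta/\sqrt{k\log k}$, where $\beta=0.2801\ldots$ is Bernstein's constant.

## I. Introduction

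Bounds on the smallest achievable classification error are most useful when they can be computed from data without fitting a model. Let $X$ be a feature in a separable metric space $(\mathcal X,\rho)$, and let $Y\in[m]=\{1,\dots,m\}$ be its label. The vector $\eta(x)$ of posterior probabilities lies in the probability simplex $\Delta_m$. With $M(\eta)=\max_i\eta_i$, the Bayes error rate (BER) is
$$\epsilon^{\rm Bayes}=\mathbb E\,[1-M(\eta(X))].$$

For two classes with densities $f_0,f_1$ on $\mathbb R^d$ and priors $p,q$, Berisha, Wisler, Hero and Spanias [1] proved that
$$\frac12-\frac12\sqrt{\tilde D_p}\le\epsilon^{\rm Bayes}\le\frac12-\frac12\tilde D_p,\qquad \tilde D_p=\int\frac{(pf_0-qf_1)^2}{pf_0+qf_1}.\tag{1}$$
They estimate $\tilde D_p$ with the Friedman–Rafsky (FR) statistic [2], [3], which counts the edges of the minimal spanning tree (MST) joining different labels. The two sides of (1) can differ by $1/8$, and the upper bound can be nearly twice the BER.

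The FR statistic examines two nearby labels at a time. Here we determine how tightly the BER can be bounded by examining $k$ at a time. We obtain: (1) an MST estimator that converges for every distribution; (2) bounds of optimal order, uniformly in the number of classes; (3) upper bounds of optimal order that hold at every sample size; and (4) the exact leading constants for two classes.

### A. Related work

The closest results are bounds built from a fixed number of neighboring labels. Inequality (1) is equivalent to the Cover–Hart inequality [4]. Sekeh, Oselio and Hero [5] extended it and its MST estimator to $m$ classes, where the worst-case factor remains two. Devijver [6] and Devroye [7] used more neighbors. Devroye showed that the asymptotic error of the two-class $k$-nearest neighbor rule is at most $(1+a_k)\epsilon^{\rm Bayes}$, where $\sqrt k\,a_k\to0.3399\ldots$, and this constant is sharp for that rule. Wisler *et al.* [8] estimated polynomial functionals of a binary posterior from neighborhood counts and fitted bounds on the BER numerically. Our functionals are the multiclass version of theirs. Estimators based on repeated labels are studied in [9].

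A second line of work estimates the BER itself under smoothness assumptions [10]. Without assumptions, every estimator can converge arbitrarily slowly [11]. Our optimality statements concern statistics of a given order $k$ and involve no smoothness.

A third line estimates nonsmooth functionals by polynomial approximation [12], [13]. It includes the binary BER on a finite feature space [14]. Logarithmic gains over plug-in rules, moment matching, and the role of Bernstein's constant are all familiar from that work. The main difficulty here is to approximate the maximum of $m$ coordinates with no loss in $m$, since standard smoothings such as log-sum-exp lose a factor that grows with $m$ [15]. We use a knockout tournament whose later rounds are more accurate, an idea from noisy maximum finding [16], and implement it with entire functions.

Section II introduces the statistics and Section III gives the bounds. Section IV treats finite samples, and Section V concludes. The theorems are proved in the appendices. Throughout, $c$ and $C$ denote positive absolute constants whose values may change.

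## II. Nonparametric Statistics of Order $k$

A *score of order $k$* is a symmetric function $h:[m]^k\to\mathbb R$. Let $\mathbb E_\eta$ denote expectation for i.i.d. labels with law $\eta$, and put
$$P_h(\eta)=\mathbb E_\eta\, h(Y_1,\dots,Y_k),\qquad U_h=\mathbb E\,P_h(\eta(X)).$$
The functions $P_h$ are exactly the polynomials of degree at most $k$ on $\Delta_m$.

Given an i.i.d. sample $(X_i,Y_i)_{i\le N}$, construct the MST of the features by Kruskal's algorithm. List its vertices in depth-first order from $X_1$, breaking all ties by index. Cut the list into $\lfloor N/k\rfloor$ blocks of $k$ consecutive vertices, discarding any remainder. Let $\mathcal C_h$ be the average over blocks of the score of their labels. The following theorem is proved in Appendix A.

**Theorem 1.** *For every distribution of $(X,Y)$ and every score $h$, we have $\mathcal C_h\to U_h$ almost surely as $N\to\infty$.*

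### A. Properties of scores

Call $h$ *valid* if $P_h\ge1-M$ on $\Delta_m$. This is equivalent to $\epsilon^{\rm Bayes}\le U_h$ for every distribution. The *gap* of a valid score is $\gamma(h)=\max_{\Delta_m}(P_h-1+M)$, so that
$$U_h-\gamma(h)\le\epsilon^{\rm Bayes}\le U_h.$$

In a finite sample the labels of a block have different laws. Call $h$ *strongly valid* if
$$\mathbb E\,h(Y_1,\dots,Y_k)\ge\frac1k\sum_{j=1}^k\bigl(1-M(\eta^{(j)})\bigr)\tag{2}$$
for independent labels with arbitrary laws $\eta^{(1)},\dots,\eta^{(k)}$.

We will describe scores by rules that may be randomized, be asymmetric, or ignore some labels. It is understood that the rule is then averaged over its randomness and over all permutations of the labels. Averaging preserves bounds on its values and its mean under $\mathbb E_\eta$, and does not increase its variance under $\mathbb E_\eta$. If a rule satisfies (2) with the right side averaged over a fixed subset of positions, the resulting score is strongly valid.

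For example, the *FR score* $\mathbf 1\{Y_1\ne Y_2\}$ is strongly valid, and $P_h=1-\|\eta\|_2^2\le2(1-M)$. For $m=2$, its limit $U_h$ is the upper bound in (1).

## III. Bounds on the Bayes Classification Error

The size of a score governs the fluctuations of $\mathcal C_h$, so we include it in the statement. Define
$$\delta(k,W)=\frac1k+\frac1{\sqrt{k\log(kW)}}.$$
Our main result is proved in Appendices B and C.

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold for all $m\ge2$, $k\ge2$ and $W\ge2$.*

*(a) Some score of order $k$ with $|h|\le W$ satisfies, for every distribution,*
$$\frac{U_h}{1+C\delta(k,W)}\le\epsilon^{\rm Bayes}\le U_h.$$

*(b) For every score of order $k$ with $h\ge-W$, some distribution has $|U_h-\epsilon^{\rm Bayes}|\ge c\,\delta(k,W)$.*

Taking $W=e^k$ gives the factor $1+C/k$. In particular, polynomials of degree $k$ approximate $\max_i\eta_i$ on the simplex to within $C/k$ in every dimension. Part (b) shows that this accuracy requires exponentially large scores. Even with $W=2$, part (a) improves on the order of the nearest neighbor bound by a factor $\sqrt{\log k}$.

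### A. Relationship to the $\tilde D_p$ bound

Let $Q_k$ be the polynomial of degree at most $k$ that best approximates $|x|$ uniformly on $[-1,1]$, and let $\mathcal E_k$ be its error. We use two theorems of Bernstein (see [17], [18]). First, $k\mathcal E_k\to\beta=0.2801\ldots$, so that $c/k\le\mathcal E_k\le C/k$. Second, $\beta$ is the infimum of $\sup_{x\in\mathbb R}\bigl||x|-g(x)\bigr|$ over entire functions $g$ of exponential type at most one.

The lower bound in (1) is a nonlinear function of a score limit. The next statement shows that no such function of limits of order $k$ can beat the order $1/k$. It follows from classical duality, as in [12], [13]; see Appendix D.

**Theorem 3.** *For $m=2$, the smallest gap of a valid score of order $k$ is $\mathcal E_k\sim\beta/k$. Moreover, there are two distributions whose Bayes errors differ by $\mathcal E_k$ and which have the same $U_h$ for every score of order $k$.*

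The case $k=2$ gives the width $\mathcal E_2=1/8$ of (1).

Order four already gives an explicit refinement. Put $x=\eta_1(X)-\eta_2(X)$ and $D_j=\mathbb Ex^{2j}$, so that $D_1=\tilde D_p$ and $\epsilon^{\rm Bayes}=\frac12(1-\mathbb E|x|)$. If labels are coded as $\pm1$, the product of four labels is a score with limit $D_2$. For $0<D_1<1$,
$$\frac{1-D_1}{2\left(1+\sqrt{(D_1-D_2)/(1-D_1)}\right)}\le\epsilon^{\rm Bayes}\le\frac12-\frac{D_1^{3/2}}{2\sqrt{D_2}}.$$
The upper bound is Hölder's inequality. The lower bound is Jensen's inequality for $1/(1+\sqrt v)$ at $v=x^2$, under the weight $(1-x^2)/(1-D_1)$. Since $D_1^2\le D_2\le D_1$, both sides are at least as tight as (1).

## IV. Bounds at Finite Sample Size

For a strongly valid score, the statistic itself bounds the BER, with no passage to the limit. The next theorem identifies the cost of this requirement. It is proved in Appendix E.

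**Theorem 4.** *Let $m,k\ge2$.*

*(a) Some strongly valid score of order $k$ with values in $[0,2]$ satisfies, for every distribution,*
$$\epsilon^{\rm Bayes}\le U_h\le\Bigl(1+\frac C{\sqrt{k\log k}}\Bigr)\epsilon^{\rm Bayes}.$$
*If $k$ divides $N$, then $\mathbb E\,\mathcal C_h\ge\epsilon^{\rm Bayes}$, and for each $\alpha\in(0,1)$, with probability at least $1-\alpha$,*
$$\epsilon^{\rm Bayes}\le\mathcal C_h+\sqrt{\frac{(4k+1)\log(1/\alpha)}{2N}}.\tag{3}$$

*(b) Every strongly valid score of order $k$, of any size, has gap at least $c/\sqrt{k\log k}$.*

For two classes, Bernstein's constant is again exact. This is proved in Appendix F.

**Theorem 5.** *For $m=2$, the infimum of the gaps of strongly valid scores of order $k$ is $(\beta+o(1))/\sqrt{k\log k}$ as $k\to\infty$.*

## V. Conclusion

One spanning tree, read $k$ labels at a time, determines the BER to within a factor $1+\Theta(1/k)$ for any number of classes. Requiring the finite-sample property (2) changes the factor to $1+\Theta(1/\sqrt{k\log k})$. Our multiclass constants are large and have not been optimized. We have not determined the leading constants for $m\ge3$; in particular, we do not know whether they equal $\beta$.

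## Appendix A: Proof of Theorem 1

Write $X_{(1)},\dots,X_{(N)}$ for the depth-first list and put $\rho'=\min(\rho,1)$. Kruskal's tree is also minimal for $\rho'$.

Given $t>0$, separability provides finitely many disjoint Borel sets, say $K$, of diameter at most $t$ and total probability at least $1-t$. Joining points within these sets first gives a spanning tree whose $\rho'$-length is at most $tN+K$ plus the number of uncovered points. Hence the MST has $\rho'$-length $o(N)$ almost surely. A depth-first traversal uses each edge at most twice, so $\sum_i\rho'(X_{(i)},X_{(i+1)})=o(N)$.

Choose a bounded Lipschitz $g$ with $\mathbb E\|\eta(X)-g(X)\|_1\le t$. Then
$$V_N:=\frac1N\sum_{i<N}\|\eta(X_{(i+1)})-\eta(X_{(i)})\|_1\le\frac2N\sum_{i\le N}\|\eta(X_i)-g(X_i)\|_1+o(1).$$
Since $t$ is arbitrary, the strong law gives $V_N\to0$ almost surely.

Given the features, the labels are independent. For any $i$ in a block $A$, the conditional mean of that block's score differs from $P_h(\eta(X_i))$ by at most $\|h\|_\infty\sum_{j\in A}\|\eta(X_j)-\eta(X_i)\|_1$. Consequently, for fixed $h$,
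$$\mathbb E[\mathcal C_h\mid X_1,\dots,X_N]=\frac1N\sum_iP_h(\eta(X_i))+O(V_N+1/N)\to U_h.$$
The block scores are bounded and conditionally independent. Hoeffding's inequality and the Borel–Cantelli lemma finish the proof. ∎

## Appendix B: Approximating the Maximum

**Lemma 1.** *Let $b>0$, and let $w_1,\dots,w_r>0$ have sum at most one. There are entire functions $q_1,\dots,q_r$ on $\mathbb C^r$, even in each coordinate and forming a probability vector on $\mathbb R^r$, such that*
$$\sum_iq_i(u)(u_a-u_i)_+\le\frac C{b\sqrt{w_a}}\qquad(u\in[0,\infty)^r,\ a\in[r]),\tag{4}$$
$$\sum_i|q_i(z)|\le2^r\exp(40b\|\operatorname{Im}z\|_2)\qquad(z\in\mathbb C^r).\tag{5}$$

*Proof.* Let $\sigma(z)=\frac2\pi\int_0^z(1-\cos t)t^{-2}\,dt$. This odd entire function has exponential type one and is bounded by one on $\mathbb R$. By the Phragmén–Lindelöf principle, $|\sigma(z)|\le e^{|\operatorname{Im}z|}$. Also $1-\sigma(x)\le4/(\pi x)$ for $x>0$.

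In a *match of sharpness $s$* between $i$ and $j$, player $i$ wins with probability
$$\tfrac12\bigl[1+\sigma(s(u_i-u_j))\,\sigma(s(u_i+u_j))\bigr].$$
This expression is even in each coordinate, and the two players' probabilities sum to one. If $u_i>u_j\ge0$, then $j$ wins with probability at most $4/(\pi s(u_i-u_j))$. At a complex argument with imaginary part $v$, the expression has modulus at most $e^{2s(|v_i|+|v_j|)}$.

Form the groups $G_g=\{i:2^{-g-1}<w_i\le2^{-g}\}$ for $g\ge0$. Then $\sum_g2^{-g}|G_g|\le2$. Play the following tournament.

1. Each nonempty group holds a knockout with a fixed bracket. In round $\ell=0,1,\dots$, its survivors are paired, with at most one bye, and play at sharpness $b2^{-g/2+\ell/4}$. At most $2|G_g|2^{-\ell}$ members play in that round.
2. The winner of the nonempty group of largest index becomes champion. The other group winners challenge the current champion in decreasing order of $g$. The challenger from $G_g$ plays at sharpness $b2^{-g/2}$.

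Let $q_i(u)$ be the probability that $i$ is the final champion.

To prove (4), follow the bracket from $a\in G_g$ to the final. A match of sharpness $s$ may replace the current occupant $i$ of this path by its opponent. Given the past, the expected value of $(u_i-u_{\rm winner})_+$ is at most $4/(\pi s)$. The left side of (4) is therefore at most
$$\frac4{\pi b}\Bigl(2^{g/2}\sum_{\ell\ge0}2^{-\ell/4}+\sum_{g'\le g}2^{g'/2}\Bigr)\le\frac C{b\sqrt{w_a}}.$$

For (5), there are $2^{r-1}$ possible histories, and the probability of each is a product of match probabilities. Fix a history and add the exponents $2s(|v_i|+|v_j|)$ of its matches. By Cauchy–Schwarz, round $\ell$ of all the groups together contributes at most
$$2b\,2^{\ell/4}\Bigl(\sum_g2^{-g}\cdot2|G_g|2^{-\ell}\Bigr)^{1/2}\|v\|_2\le4b\,2^{-\ell/4}\|v\|_2.$$
The challenges contribute at most $2\sqrt2\,b\|v\|_2\sum_g2^{-g/2}$. The total is at most $40b\|v\|_2$. ∎

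Write $\operatorname{osc}(\eta)=\max_i\eta_i-\min_i\eta_i$, and let $i^*$ denote a most probable class under $\eta$.

**Lemma 2.** *There are absolute constants $c_0,C_0>0$ with the following property. For every $m$ and all integers $1\le L\le c_0n$, some score $T$ of order $n$ satisfies, for all $\eta\in\Delta_m$,*
$$|\mathbb E_\eta T-M(\eta)|\le\frac{C_0}{\sqrt{nL}},\qquad\mathbb E_\eta(T-M(\eta))^2\le e^{C_0L}\Bigl(\operatorname{osc}(\eta)^2+\frac1n\Bigr).$$

*Proof.* Put $M=M(\eta)$, $\nu=\lfloor n/2\rfloor/4$ and $b=\sqrt{\nu L}$.

*Approximation.* Use $\lceil n/2\rceil$ labels as a pilot sample, with empirical frequencies $\hat\eta$. Let $S$ consist of $r=\min(L,m)$ classes of largest pilot frequency. Apply Lemma 1 on $S$ with $w_i=(\hat\eta_i+1/L)/2$, and define
$$G(\eta)=\sum_{i\in S}\eta_i\,q_i\bigl((\sqrt{\eta_j})_{j\in S}\bigr).$$
By evenness, $G$ is entire on $\mathbb C^S$. Since $(\eta_a-\eta_i)_+\le2\sqrt{\eta_a}(\sqrt{\eta_a}-\sqrt{\eta_i})_+$, (4) gives
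$$0\le M-G(\eta)\le M-\eta_a+\frac Cb\sqrt{\frac{\eta_a}{w_a}}\qquad(a\in S).\tag{6}$$

Suppose $M\ge2/L$. By the Chernoff bound, $\hat\eta_{i^*}>M/2\ge1/L$ except with probability at most $e^{-nM/16}$. When this holds, $i^*\in S$ and $w_{i^*}\ge M/4$, so (6) with $a=i^*$ gives $M-G\le C/b$. The exceptional event contributes at most $Me^{-nM/16}\le16/n$ to the mean of $M-G$.

Suppose instead that $M<2/L$. Take $a$ to be a most probable class in $S$, so $\eta_a/w_a\le4$. If $i^*\in S$, then $\eta_a=M$. Otherwise $|S|=L$ and $\hat\eta_i\ge\hat\eta_{i^*}$ on $S$, whence
$$M-\eta_a\le\frac1L\sum_{i\in S}(M-\hat\eta_{i^*}+\hat\eta_i-\eta_i)\le|M-\hat\eta_{i^*}|+\frac{\|\hat\eta-\eta\|_2}{\sqrt L}.$$
The last expression has mean at most $\sqrt{2M/n}+\sqrt{2/(nL)}$. In both cases,
$$|\mathbb E\,G(\eta)-M|\le C/\sqrt{nL}.\tag{7}$$

*Unbiased estimation.* Condition on the pilot. Suppose for now that we may draw $K\sim\mathrm{Poisson}(\nu)$ fresh labels. Their counts $Z_i$, $i\in S$, are independent Poisson variables with means $\lambda_i=\nu\eta_i$. Using multi-index notation, define $t$ by the everywhere convergent expansion
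$$e^{\sum_iy_i}G(y/\nu)=\sum_zt(z)\frac{y^z}{z!}.$$
Then $T_0=t(Z)$ has conditional mean $G(\eta)$.

We compute its second moment by the Bargmann isometry [19]. Let $\zeta$ have density $\pi^{-r}e^{-\|\zeta\|_2^2}$ on $\mathbb C^S$, and put $\Phi(y)=e^{\sum y_i}(G(y/\nu)-M)$. Products and square roots of vectors are taken coordinatewise. The monomials $\zeta^z$ are orthogonal with squared norms $z!$, so
$$\mathbb E[(T_0-M)^2\mid\text{pilot}]=e^{-\sum\lambda_i}\,\mathbb E_\zeta|\Phi(\sqrt\lambda\,\zeta)|^2=\mathbb E_\zeta\bigl|G(\eta+\sqrt{\eta/\nu}\,\zeta)-M\bigr|^2.$$
The second equality follows by completing the square and translating $\zeta$ by $\sqrt\lambda$.

Let $u_i$ be a square root of $\eta_i+\sqrt{\eta_i/\nu}\,\zeta_i$ with nonnegative real part. Since $|u_i+\sqrt{\eta_i}|\ge\sqrt{\eta_i}$, we have $|\operatorname{Im}u_i|\le|u_i-\sqrt{\eta_i}|\le|\zeta_i|/\sqrt\nu$. This also holds when $\eta_i=0$. By (5) and the identity $\sum_iq_i\equiv1$,
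$$\bigl|G(\eta+\sqrt{\eta/\nu}\,\zeta)-M\bigr|\le2^re^{40\sqrt L\|\zeta\|_2}\Bigl(\operatorname{osc}(\eta)+\frac{\|\zeta\|_2}{\sqrt\nu}\Bigr).$$
The square of the right side is at most
$$4^{r+1}e^{6400L}\bigl(\operatorname{osc}(\eta)^2+1/\nu\bigr)e^{\|\zeta\|_2^2/2}.$$
As $\mathbb Ee^{\|\zeta\|_2^2/2}=2^r$ and $r\le L$, we obtain
$$\mathbb E(T_0-M)^2\le e^{CL}\bigl(\operatorname{osc}(\eta)^2+1/n\bigr).\tag{8}$$

*Fixed sample size.* The rule $T=T_0\mathbf 1\{K\le4\nu\}$ uses at most $n$ labels in total. The Chernoff bound gives $\mathbb P(K>4\nu)\le e^{-2\nu}$. By Cauchy–Schwarz and (8),
$$|\mathbb ET-\mathbb ET_0|\le e^{CL-\nu}\le C/n$$
if $c_0$ is small enough. Also $\mathbb E(T-M)^2\le\mathbb E(T_0-M)^2+e^{-2\nu}$. The lemma follows from (7) and (8). ∎

The last lemma converts additive error into relative error.

**Lemma 3.** *Let $h_0$ be a valid score of order $n$ with values in an interval containing $[0,1]$. For every $k\ge2n$ there is a valid score $h$ of order $k$, with values in that interval, such that*
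$$P_h\le\bigl(1+36/n+3\gamma(h_0)\bigr)(1-M).$$
*If $h_0$ is strongly valid, so is $h$.*

*Proof.* Take $n$ pilot labels and $n$ main labels. If some class $a$ has pilot frequency above $2/3$, output the fraction of main labels different from $a$. Otherwise apply $h_0$ to the main labels. Given the pilot, each branch has the required validity property.

A class $a\ne i^*$ has $\eta_a\le1/2$. By Chebyshev's inequality it is chosen with probability at most $36\eta_a/n$. The first branch therefore contributes at most $36(1-M)/n$ to $P_h-(1-M)$. By Markov's inequality, the second branch has probability at most $3(1-M)$, and its conditional excess is at most $\gamma(h_0)$. ∎

## Appendix C: Proof of Theorem 2

Write $\delta=\delta(k,W)$.

*Part (a).* For $k$ below any absolute constant, the FR score suffices. For $W\le k^2$, apply Theorem 4(a), whose proof does not use this appendix. Now let $k$ be large and $W>k^2$. Apply Lemma 2 with
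$$n=\lfloor k/2\rfloor,\qquad L=\Bigl\lfloor\min\Bigl\{c_0n,\frac{\log(kW)}{3C_0}\Bigr\}\Bigr\rfloor.$$
The bias of $T$ is at most $C\delta$, and $\mathbb E_\eta T^2\le6(kW)^{1/3}$. Let $T'$ be $T$ clipped to $[-W/2,W/2]$. Clipping changes the mean by at most $2\mathbb E_\eta T^2/W\le12/k$. For a suitable $C$, the score $h_0=1-T'+C\delta$ is thus valid, has gap at most $2C\delta$, and satisfies $|h_0|\le W$. Apply Lemma 3 and integrate over $X$.

*Part (b).* Consider constant posteriors $\eta=(\frac{1+x}2,\frac{1-x}2,0,\dots,0)$, and write $P(x)=P_h(\eta)$. We must show that
$$\Gamma:=\max_{|x|\le1}\bigl|P(x)-(1-|x|)/2\bigr|\ge c\delta.$$
We may assume $\Gamma\le1$.

The polynomial $F$ of a nonnegative score is a nonnegative combination of the functions $(1+x)^j(1-x)^{k-j}$. Bounding each factor gives
$$|F(x+\mathrm iy)|\le F(x)\exp\Bigl(\frac{ky^2}{2(1-|x|)^2}\Bigr)\qquad(|x|<1).\tag{9}$$

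Let $L=\lceil A\log(kW)\rceil$, where $A$ is a large absolute constant. If $L\ge k$, then $\Gamma\ge\mathcal E_k/2\ge c\delta$.

Otherwise put $R=\frac12\sqrt{L/k}$. By (9), $|P+W|\le2We^{L/2}$ on the disc $|z|\le R$. Cauchy's estimates show that the Taylor polynomial of degree $L$ is within $2We^{-L/2}$ of $P$ on $[-R/e,R/e]$. Hence
$$\Gamma\ge\frac{R\,\mathcal E_L}{2e}-2We^{-L/2}\ge\frac{c_1}{\sqrt{kL}}-\frac2k\,4^{1-A/2},$$
where $c_1>0$ does not depend on $A$. For large $A$, this is at least $c_1/(2\sqrt{kL})\ge c\delta$. ∎

## Appendix D: Proof of Theorem 3

With $x=\eta_1-\eta_2$, the polynomial $(1-Q_k(x)+\mathcal E_k)/2$ defines a valid score with gap at most $\mathcal E_k$.

By the Hahn–Banach and Riesz theorems, some signed measure on $[-1,1]$ of total variation two annihilates all polynomials of degree at most $k$ and integrates $|x|$ to $2\mathcal E_k$. Its positive and negative parts are probability measures. Take $X$ uniform on $[0,1]$, and let $\eta_1(X)-\eta_2(X)$ be the quantile function of either part. The two resulting problems have the same limits $U_h$, and their Bayes errors differ by $\mathcal E_k$. In particular, no valid score has a smaller gap. ∎

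## Appendix E: Proof of Theorem 4

Taking point masses in (2) shows that a strongly valid score is nonnegative. Part (b) therefore follows from Theorem 2(b) with $W=2$.

For part (a), we first compare independent labels with i.i.d. labels. The next lemma is a variant of a bound of Han and Niles-Weed [20], and uses their centered expansion.

**Lemma 4.** *Let independent labels have laws $\pi^{(1)},\dots,\pi^{(n)}$ with strictly positive average $\bar\pi$. Suppose that $\theta=\frac1n\sum_j\chi^2(\pi^{(j)}\|\bar\pi)\le1/(2e)$. Then every symmetric function $f$ satisfies*
$$|\mathbb Ef-\mathbb E_{\bar\pi}f|\le4\theta\|f\|_\infty.$$

*Proof.* The functions $g_j=\pi^{(j)}/\bar\pi-1$ are centered in $L^2(\bar\pi)$. They satisfy $\sum_jg_j=0$ and $\sum_j\|g_j\|^2=n\theta$. Let $K_\ell$ be the symmetrization of $\sum_{|A|=\ell}\bigotimes_{j\in A}g_j$. Expand the likelihood ratio $\prod_j(1+g_j(y_j))$ and average over permutations. By orthogonality, the symmetrized law has divergence
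$$\chi^2=\sum_{\ell=2}^n\|K_\ell\|^2\Big/\binom n\ell$$
from $\bar\pi^{\otimes n}$.

Identify $L^2(\bar\pi)$ with a Euclidean space, and let $\omega_j=g_j\cdot\zeta$ for a standard complex Gaussian vector $\zeta$. The elementary symmetric polynomials satisfy $\mathbb E|e_\ell(\omega)|^2=\ell!\,\|K_\ell\|^2$.

Put $\Sigma=\sum_j|\omega_j|^2$. Since $\sum_j\omega_j=0$, we have $|\prod_j(1+z\omega_j)|\le e^{|z|^2\Sigma/2}$. Cauchy's estimate gives $|e_\ell(\omega)|^2\le(e\Sigma/\ell)^\ell$, and Minkowski's inequality gives $\mathbb E\Sigma^\ell\le\ell!\,(n\theta)^\ell$. Using $\binom n\ell\ge(n/\ell)^\ell$, we obtain $\chi^2\le\sum_{\ell\ge2}(e\theta)^\ell\le16\theta^2$. Cauchy–Schwarz completes the proof. ∎

Put $\delta_n=1/\sqrt{n\log n}$. Below, $n$ exceeds a sufficiently large absolute constant.

**Lemma 5.** *On an alphabet of size $r\le n^{0.1}$, there is a score $R_n$ of order $n$ with values in $[0,1]$ such that:*

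*(i) for independent labels with any laws $\pi^{(j)}$, we have $\mathbb ER_n\le\bar M+C\delta_n$, where $\bar M=\frac1n\sum_jM(\pi^{(j)})$;*

*(ii) if $\operatorname{osc}(\pi)\le n^{-0.45}$, then $\mathbb E_\pi R_n\ge M(\pi)-C\delta_n$.*

*Proof.* For $r=1$ take $R_n=1$. Otherwise put $\kappa=n^{-0.45}$ and $\tau=n^{-1/3}$. Take $T$ from Lemma 2 with $L=\lfloor\log n/(100C_0)\rfloor$. Let $T'$ be $T$ clipped to $[1/r-\tau,1/r+\tau]\subset[0,1]$.

If $\operatorname{osc}(\pi)\le3\kappa$, then $|M(\pi)-1/r|\le\tau/2$ and $\mathbb E_\pi(T-M(\pi))^2\le10n^{-0.89}$. Clipping then changes the mean by at most $20n^{-0.89}/\tau=o(\delta_n)$. Thus
$$|\mathbb E_\pi T'-M(\pi)|\le C\delta_n\qquad\text{if }\operatorname{osc}(\pi)\le3\kappa.\tag{10}$$

Define $R_n=T'\mathbf 1\{\operatorname{osc}(\hat\pi)\le2\kappa\}$, where $\hat\pi$ is the empirical law of the labels. For independent labels with average law $\bar\pi$, Hoeffding's inequality gives
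$$\mathbb P\bigl(|\operatorname{osc}(\hat\pi)-\operatorname{osc}(\bar\pi)|>\kappa\bigr)\le2re^{-n\kappa^2/2}\le1/n.$$
Together with (10), this proves (ii). It also proves (i) when $\operatorname{osc}(\bar\pi)>3\kappa$. When $\bar M\ge1/r+\tau$, (i) is immediate.

In the remaining case every $\bar\pi_i$ is at least $1/(2r)$. Since $\|\pi\|_2^2\le M(\pi)$ and $\|\bar\pi\|_2^2\ge1/r$,
$$\theta\le2r\Bigl(\frac1n\sum_j\|\pi^{(j)}\|_2^2-\|\bar\pi\|_2^2\Bigr)\le2r(\bar M-1/r)\le2r\tau.$$
Apply Lemma 4 to $T'-1/r$, and then (10):
$$\mathbb ER_n\le\mathbb ET'\le M(\bar\pi)+C\delta_n+8r\tau^2.$$
Finally, $M(\bar\pi)\le\bar M$ and $r\tau^2=o(\delta_n)$. ∎

*Construction.* Take $n$ pilot labels, with frequencies $\hat\eta$, and $n$ main labels. If $M(\hat\eta)<n^{-0.01}$, let $S$ consist of one most frequent pilot class. Otherwise let
$$S=\{i:\hat\eta_i\ge M(\hat\eta)-n^{-0.49}\}.$$
In either case $|S|\le2n^{0.01}$. Let $J$ be the set of main positions whose labels lie in $S$. Define
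$$T=\begin{cases}|J|/n,&|S|=1,\\ (|J|/n)\,R_{|J|}\bigl((Y_j)_{j\in J}\bigr),&|S|\ge2\text{ and }|J|\ge\sqrt n,\\ 0,&\text{otherwise.}\end{cases}$$
In the second case $|S|\le|J|^{0.1}$, so Lemma 5 applies on the alphabet $S$. Moreover $(|J|/n)\delta_{|J|}\le\sqrt2\,\delta_n$.

*Validity.* Let the labels be independent with laws $\eta^{(j)}$. Given the pilot and $J$, the labels in $J$ are independent with laws $\pi^{(j)}=\eta^{(j)}(\,\cdot\mid S)$. By Lemma 5(i), in all three cases,
$$\mathbb E[T\mid\text{pilot},J]\le\frac1n\sum_{j\in J}M(\pi^{(j)})+C\delta_n.$$
Position $j$ lies in $J$ with conditional probability $\eta^{(j)}(S)$, and $\eta^{(j)}(S)M(\pi^{(j)})\le M(\eta^{(j)})$. Therefore
$$\mathbb ET\le\frac1n\sum_{j\text{ main}}M(\eta^{(j)})+C\delta_n.\tag{11}$$

*Accuracy.* Now let the labels be i.i.d. with law $\eta$, and put $M=M(\eta)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the event $\|\hat\eta-\eta\|_\infty\le n^{-0.49}/2$ fails with probability at most $2e^{-n^{0.02}/8}=o(\delta_n)$. We work on this event.

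The case $M(\hat\eta)<n^{-0.01}$ can occur only if $M\le2n^{-0.01}$. In that case $M-\mathbb E[T\mid\text{pilot}]\le2\|\hat\eta-\eta\|_\infty$. Summing the binomial bounds $\mathbb E(\hat\eta_i-\eta_i)^4\le3\eta_i^2/n^2+\eta_i/n^3$ gives
$$\mathbb E\|\hat\eta-\eta\|_\infty\le(3M/n^2+n^{-3})^{1/4}=o(\delta_n).$$

In the other case $i^*\in S$, every $i\in S$ has $\eta_i\ge M-2n^{-0.49}$, and $\eta(S)\ge n^{-0.01}/2$. The law $\pi=\eta(\,\cdot\mid S)$ on $S$ thus has $\operatorname{osc}(\pi)\le4n^{-0.48}\le n^{-0.45}$. By the Chernoff bound, $|J|<\sqrt n$ has conditional probability at most $1/n$. Lemma 5(ii) yields
$$\mathbb E[T\mid\text{pilot}]\ge\eta(S)M(\pi)-C\delta_n=M-C\delta_n.$$

Together these estimates give $\mathbb E_\eta T\ge M-C\delta_n$. By (11), for a suitable $C$ the rule $h_0=1-T+C\delta_n$ defines a strongly valid score of order $2n$. It takes values in $[0,2]$ and has gap at most $2C\delta_n$. Take $n=\lfloor k/4\rfloor$ and apply Lemma 3 to this score. For bounded $k$, use the FR score.

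*The confidence bound.* Put $Z=\frac1N\sum_i(1-M(\eta(X_i)))$, which has mean $\epsilon^{\rm Bayes}$. By (2), $\mathbb E[\mathcal C_h\mid X_1,\dots,X_N]\ge Z$. Apply Hoeffding's lemma first to the $N/k$ conditionally independent blocks and then to $Z$. For $\lambda>0$ this gives
$$\mathbb E\,e^{\lambda(\epsilon^{\rm Bayes}-\mathcal C_h)}\le e^{\lambda^2(4k+1)/(8N)}.$$
Markov's inequality, optimized over $\lambda$, proves (3). ∎

## Appendix F: Proof of Theorem 5

Code the labels as $\xi_j=\pm1$, with means $x_j$. For $h=(1-T)/2$, condition (2) reads $\mathbb ET\le\frac1k\sum_j|x_j|$. The gap is $\frac12\max_x(|x|-\mathbb E_xT)$, where $\mathbb E_x$ refers to i.i.d. labels with mean $x$.

*Upper bound.* Choose a uniformly random pilot set of $\lceil k^{0.9}\rceil$ positions, and let $\hat x$ be the average of its labels. Sums and products below run over the other $n\sim k$ positions. Put
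$$\bar x=\frac1n\sum_jx_j,\qquad t=\frac1n\sum_jx_j^2,\qquad a=k^{-1/4},\qquad B=\lfloor\sqrt{n\log n}\rfloor.$$
Hoeffding's inequalities, for independent variables and for sampling without replacement, give $\mathbb P(|\hat x-\bar x|>a)\le4e^{-ck^{0.4}}$.

The trigonometric polynomial $f(x)=Q_B(\sin x)-\mathcal E_B$ has degree at most $B$ and satisfies
$$|\sin x|-2\mathcal E_B\le f(x)\le|x|.$$
The difference $Q_d(\sin x)-Q_{\lfloor d/2\rfloor}(\sin x)$ is bounded by $C/d$. By Bernstein's inequality, its second derivative is bounded by $Cd$. Telescoping gives $\|f''\|_\infty\le CB$, and hence $\|f^{(\ell)}\|_\infty\le CB^{\ell-1}$ for all $\ell\ge2$.

With $\partial$ denoting differentiation, define
$$T_1=\Bigl[\prod_j(1+\xi_j\partial/n)f\Bigr](0).$$
Its mean given the pilot is $\mu=[\Psi(\partial)f](\bar x)$, where $\Psi(z)=\prod_j(1+x_jz/n)e^{-x_jz/n}$. The Taylor coefficients of $\log\Psi$ are dominated in modulus by those of $tz^2/(2(n-z))$. Therefore, for large $k$,
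$$|\mu-f(\bar x)|\le\frac CB(e^{t\Lambda}-1),\qquad\Lambda=\frac{B^2}{2(n-B)}\le\frac12\log n+1.\tag{12}$$
By convexity, this error is at most $Cte^\Lambda/B\le t/2$. In particular, $\mu$ is bounded. If $t\le6a$, the error in (12) is $o(1/B)$.

Set $T=T_1$ if $|\hat x|\le2a$, and $T=\operatorname{sgn}(\hat x)\frac1n\sum_j\xi_j$ otherwise. The conditional means are bounded, so the event $|\hat x-\bar x|>a$ contributes $o(1/B)$. Outside this event, the second branch has conditional mean $|\bar x|$, and in the first branch $|\bar x|\le3a$. The first branch has two cases.

- If $t\ge2|\bar x|$, then $\mu\le|\bar x|+t/2\le t\le\frac1n\sum_j|x_j|$.
- If $t<2|\bar x|$, then $t\le6a$, so $\mu\le|\bar x|+o(1/B)$.

Averaging over the pilot shows that $\mathbb ET$ exceeds the average of all $k$ values $|x_j|$ by at most $o(1/B)$, uniformly in the $x_j$.

For i.i.d. labels, outside the exceptional event, the first branch has $t=x^2\le9a^2$. There
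$$\mu\ge|x|-|x|^3/6-2\mathcal E_B-o(1/B).$$
Since $a^3=o(1/B)$, we get $\mathbb E_xT\ge|x|-2\mathcal E_B-o(1/B)$ uniformly in $x$. Subtracting a constant of size $o(1/B)$ from $T$ now gives a strongly valid score with gap at most
$$\mathcal E_B+o(1/B)=\frac{\beta+o(1)}{\sqrt{k\log k}}.$$

*Lower bound.* Now put $\lambda=\log k$ and $B=\sqrt{k\lambda}$. Suppose strongly valid scores $h_k$ satisfy $B\gamma(h_k)\to\gamma<\infty$ along a subsequence. View $P_{h_k}$ as a polynomial in $x$, and define $g_k(z)=B(1-2P_{h_k}(z/B))$. Then
$$|x|-2B\gamma(h_k)\le g_k(x)\le|x|\qquad(|x|\le B).\tag{13}$$
The scores are nonnegative. By (9), on the rectangle $|\operatorname{Re}z|\le\lambda^2$, $0\le\operatorname{Im}z\le\lambda$,
$$|g_k(z)|\le3Be^{(1+o(1))\lambda/2}=e^{(1+o(1))\lambda}.$$

Fix $\varepsilon>0$ and consider
$$\frac{g_k(z)\,e^{\mathrm i(1+\varepsilon)z}\,e^{-z^2/\lambda^2}}{z+\mathrm i}.$$
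By (13), this function is bounded on the bottom side by a constant depending only on $\gamma$. On the other three sides it tends uniformly to zero. The maximum principle bounds it throughout the rectangle, and conjugation gives the corresponding bound for $g_k$ below the real axis.

By Montel's theorem, a further subsequence of $g_k$ converges locally uniformly to an entire function $g$. For every $\varepsilon>0$ it satisfies $|g(z)|\le C_\gamma(1+|z|)e^{(1+\varepsilon)|\operatorname{Im}z|}$, so it has exponential type at most one. By (13), $g+\gamma$ is within $\gamma$ of $|x|$ on $\mathbb R$. Bernstein's second theorem gives $\gamma\ge\beta$. ∎
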